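\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sc}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\mathcal O}
\newcommand{\lf}{\mathrm L}
\newcommand{\rg}{\mathrm R}

\begin{document}

\title[Resonant tunneling for disordered quantum walks]{Poisson statistics of the resonant tunneling effect for disordered quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum walks with independent coins and uniformly random phases are considered on a directed chain of arbitrary fixed width and of length $L$, with tails at both ends.
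At each fixed frequency, the transmission probability is exponentially small in $L$.
It is shown that the peaks at which it is nevertheless of order one converge, as $L\to\infty$, to a Poisson process.
The heights of the peaks have intensity $d\tau/(\tau\sqrt{1-\tau})$, up to an explicit factor, whatever the law of the coins.
As consequences, we obtain the limit law of the best transmission over all frequencies, and we show that the probability for a walker to cross the sample decays at half the stationary rate.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{A question concerning many barriers}
A wave can pass two almost opaque barriers with probability close to one when its frequency matches a state trapped between them.
This is the resonant tunneling effect.
Higuchi \cite{Hig} asked what causes it, and gave an answer for quantum walks weakly coupled to their tails: the barriers need no symmetry, but a resonant state has to send equal fluxes to the two groups of tails.
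In his examples with two or three barriers, this balance is arranged by choosing the coins.

In a disordered medium there are many barriers, no coupling is small, and nothing can be adjusted.
Anderson localization makes the transmission probability at a given frequency exponentially small in the length of the sample.
Physicists have nevertheless argued since the 1970s that such a sample is transparent at a few isolated frequencies \cite{FFSS,LK,Az,AS}, now often called Azbel resonances.
This manuscript is devoted to the following question.

\smallskip\noindent
\underline{\textbf{Question}} How often does the resonant tunneling effect occur in a long disordered sample, and how close to perfect is it?
\smallskip

We answer it for quantum walks with random phases by finding the joint limit law of all the peaks of order one.

\subsection{Outline of the setting and results}
The sample consists of $L$ vertices in a row, and neighboring vertices are joined by $N$ arcs in each direction.
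Let $T_L(z)$ be the largest probability of transmission from left to right at the frequency $z\in\Sc=\{|z|=1\}$.
For fixed $z$, one has $T_L(z)=e^{-2\gamma L+o(L)}$, where $\gamma$ is the smallest positive Lyapunov exponent.

To a resonance $\lambda$ we attach its \textbf{imbalance} $s(\lambda)$, the logarithm of the ratio of the amplitudes of the resonant state at the two ends.
Uniformly on the circle, $T_L$ is asymptotically a sum of Lorentzian peaks, and the peak at $\lambda$ has height $\cosh^{-2}s(\lambda)$ (Theorem~\ref{thm:BW}).
Most imbalances are of order $L$, so only exceptional resonances are visible.

Our main result is that the pairs $(\arg\lambda,s(\lambda))$ converge, without rescaling and modulo a finite rotational symmetry, to a \textbf{Poisson process} of intensity $\frac{N}{2\pi\gamma}\,d\theta\,ds$ (Theorem~\ref{thm:Poisson}).
On the line, for example, this gives
\[
\lim_{L\to\infty}\Pb\Bigl(\max_{z\in\Sc}T_L(z)\le\tau\Bigr)
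=\Bigl(\frac{1-\sqrt{1-\tau}}{1+\sqrt{1-\tau}}\Bigr)^{1/(2\gamma)}\qquad(0<\tau<1).
\]
Thus almost perfect resonant tunneling occurs by chance, with a probability that does not tend to zero as the sample grows.

\subsection{Related works on quantum walks}
The double barrier problem was studied in \cite{MMOS}, and resonances of quantum walks were introduced in \cite{HMS}.
The works \cite{Hig,HIMSY} describe resonant scattering on a fixed finite graph as the coupling to the tails tends to zero.
They use the perturbation theory of a matrix of fixed size, which is not available here.

Localization for random quantum walks on the line was proved in \cite{JM,ASW}.
For wider chains, known as scattering zippers, see \cite{BM,BK}; for the Chalker--Coddington model on a cylinder, see \cite{ABJ}.
These works concern closed systems, and do not describe the transmission near a resonance.

\subsection{Resonant tunneling in other disordered systems}
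The closest physical discussion that we know is that of Bliokh, Bliokh and Freilikher \cite{BBF}.
They replace a one-dimensional sample by two effective barriers around a uniformly distributed localization center, and take the imbalance to be linear in the position of the center.
They predict, and confirm numerically, that the number of transparent frequencies does not depend on $L$.
Their picture also suggests the law of the heights found below, which has the same form as Dorokhov's density of transmission eigenvalues in the diffusive regime \cite{Do}.
It is not a proof, because the error in the linear relation is of order about $\sqrt L$, while the height of a peak changes completely when the imbalance changes by order one.

The closest rigorous result that we know is due to Klopp \cite{Kl}.
For the one-dimensional Anderson model, he proved Poisson statistics of the resonances in an energy window of size $1/L$, with the logarithms of the widths divided by $L$.
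This is an analogue of Minami's theorem \cite{Mi}; see also \cite{Fy} for resonances with a single lead.
On that scale the heights of the peaks cannot be seen, and such a window typically contains no peak of order one.
To our knowledge, no limit law for these peaks was known for any localized model.
Our proofs use the uniform distribution of the phases, and we do not treat Schr\"odinger operators.

\subsection{Method and plan of this manuscript}
The usual proof of Poisson statistics divides the sample into independent boxes.
This is not enough here, since every imbalance depends at order one on the coins throughout the sample.
We show instead that the outer parts of the sample smooth the joint law of the imbalances at different frequencies, up to the scale $L^{1/2-\e}$ (Proposition~\ref{prop:smooth}).
The reason is that the logarithm of a transmission amplitude, as a function of the phase of a single arc, has a logarithmic spike whose position depends on the frequency.
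The number of balanced resonances then becomes a Riemann sum over localization centers.

Section~\ref{sec:setting} contains the setting and the results, and Section~\ref{sec:ex} gives examples.
In Section~\ref{sec:arc}, we express the scattering matrix through a system in which one arc is opened.
Section~\ref{sec:fixed} contains estimates at a fixed frequency.
Apart from textbook facts, the only external input is the theory of products of random matrices \cite{BQ}.
Theorem~\ref{thm:BW} is proved in Section~\ref{sec:BW}, and Theorem~\ref{thm:Poisson} and the corollaries in Section~\ref{sec:Poisson}.

\section{Setting and main results}\label{sec:setting}
\subsection{Definition of disordered quantum walks on a chain}
Fix $N\ge1$.
The vertex set is $\Z$.
The \emph{cut} $x$ consists of $N$ right-moving arcs from $x$ to $x+1$ and $N$ left-moving arcs from $x+1$ to $x$.
We write $\Psi(x)=(\psi_+(x),\psi_-(x))\in\C^N\oplus\C^N$ for the values on this cut of a function $\psi$ on the arcs.
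The time evolution $U$ is defined by coins $U_x\in\mathrm U(2N)$:
\[
\begin{pmatrix}(U\psi)_+(x)\\(U\psi)_-(x-1)\end{pmatrix}
=U_x\begin{pmatrix}\psi_+(x-1)\\\psi_-(x)\end{pmatrix},\qquad
U_x=\begin{pmatrix}t_x&r_x'\\r_x&t_x'\end{pmatrix}.
\]

\begin{condition}\label{c1}
The coins are independent, and the law of $U_x$ depends only on $x$ modulo some $q\ge1$.
This law is invariant under left multiplication by diagonal unitary matrices, and $\E\|t_x^{-1}\|^\alpha<\infty$ for some $\alpha>0$.
\end{condition}
We may therefore assume that the row of $U$ indexed by an arc $a$ carries a factor $e^{i\phi_a}$, where the \emph{phase} $\phi_a$ is uniform and independent of all other data.

The equation $U\psi=z\psi$ at the vertex $x$ is equivalent to $\Psi(x)=M_x(z)\Psi(x-1)$, with
\[
M_x(z)=\begin{pmatrix}z^{-1}(t_x^*)^{-1}&r_x'(t_x')^{-1}\\-(t_x')^{-1}r_x&z(t_x')^{-1}\end{pmatrix}.
\]
This \emph{transfer matrix} is invertible.
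For $z\in\Sc$ it preserves the flux $|\psi_+|^2-|\psi_-|^2$, that is, it belongs to $\mathrm U(N,N)$.
The next condition says that the channels are coupled.

\begin{condition}\label{c2}
For some $n\ge1$, the product $M_{nq}(1)\cdots M_1(1)$ has no zero entry with positive probability.
\end{condition}

Since the chain is bipartite, the resonances are symmetric under $\lambda\mapsto-\lambda$.
Special coins have a larger rotational symmetry, and the last condition identifies its order.

\begin{condition}\label{c3}
There are $p\ge2$ and a coloring of the arcs by $\Z/p\Z$ such that, almost surely, every transition with non-zero amplitude raises the color by one.
Some closed path of $p$ arcs meeting the cut $0$ has non-zero amplitude with positive probability.
\end{condition}
This holds with $p=2$ as soon as a walker can go back and forth along two arcs of the cut $0$: color each arc by the parity of its terminus.
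Conditions~\ref{c1}--\ref{c3} are assumed throughout.

\subsection{Resonances and scattering matrix}
For a segment $I=[x,y]\subset\Z$, replace the coins outside $I$ by the identity.
This gives a quantum walk with $2N$ incoming and $2N$ outgoing tails, as in \cite{Hig}.
Its scattering matrix relates the values of the solutions of $U\psi=z\psi$:
\[
\begin{pmatrix}\psi_+(y)\\\psi_-(x-1)\end{pmatrix}
=\begin{pmatrix}t_I(z)&r_I'(z)\\r_I(z)&t_I'(z)\end{pmatrix}
\begin{pmatrix}\psi_+(x-1)\\\psi_-(y)\end{pmatrix}.
\]
It is unitary for $z\in\Sc$.
The singular values of $M_I=M_y\cdots M_x$ are then $e^{\pm\kappa_n(I)}$ with $\kappa_1\ge\dots\ge\kappa_N\ge0$, and those of both $t_I$ and $t_I'$ are $1/\cosh\kappa_n(I)$.
By Lemma~\ref{lem:BQ} below, $\kappa_n([1,L])/L$ converges almost surely to a constant $\gamma_n$ independent of $z$, and $\gamma:=\gamma_N>0$.

The \emph{sample} is $I=[1,L]$, for which we omit the index $I$.
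Its transmission probability is
\[
T_L(z)=\|t(z)\|^2 .
\]
Hence $T_L(z)=e^{-2\gamma L+o(L)}$ almost surely for each fixed $z\in\Sc$.

The arcs of the cuts $1,\dots,L-1$ are called \emph{interior}.
A number $\lambda\ne0$ is a \emph{resonance} if the sample has a non-trivial solution of $U\varphi=\lambda\varphi$ with $\varphi_+(0)=\varphi_-(L)=0$, called a \emph{resonant state}.
Equivalently, $\lambda$ is an eigenvalue of the compression of $U$ to the interior arcs.
Since the transfer matrices are invertible, neither $\varphi_-(0)$ nor $\varphi_+(L)$ vanishes, and so $|\lambda|<1$.

A resonance is \emph{narrow} if $1-|\lambda|\le e^{-\sqrt L}$.
Let $\mathcal N_L$ be the set of narrow resonances whose resonant state is unique up to a factor.
The \emph{imbalance} of $\lambda\in\mathcal N_L$ is
\[
s(\lambda)=\log\frac{|\varphi_-(0)|}{|\varphi_+(L)|}.
\]
The symmetry condition of \cite{Hig} corresponds to $s(\lambda)=0$.
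The coloring in Condition~\ref{c3} gives a diagonal unitary operator that conjugates $U$ to $e^{2\pi i/p}U$.
Thus $\mathcal N_L$, $s$ and $T_L$ are invariant under the rotation by $2\pi/p$.

\subsection{Asymptotic behavior for long samples}
\begin{theorem}\label{thm:Poisson}
As $L\to\infty$, the point process
\[
\Pi_L=\sum_{\lambda\in\mathcal N_L,\ 0\le\arg\lambda<2\pi/p}\delta_{(\arg\lambda,\,s(\lambda))}
\]
on $(\R/\frac{2\pi}p\Z)\times\R$ converges in distribution, for the vague topology, to the Poisson process of intensity
\[
\nu(d\theta\,ds)=\frac N{2\pi\gamma}\,d\theta\,ds .
\]
\end{theorem}

The next theorem shows that these points account for all transmission of order one.

\begin{theorem}\label{thm:BW}
The following hold with probability tending to one as $L\to\infty$.
Every narrow resonance belongs to $\mathcal N_L$, and uniformly for $z\in\Sc$,
\begin{equation}\label{eq:BW}
T_L(z)=\sum_{\lambda\in\mathcal N_L}\frac1{\cosh^2s(\lambda)}\,\frac{(1-|\lambda|)^2}{|z-\lambda|^2}+\ord(L^{-2}),
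\end{equation}
while the other eigenvalues of $t(z)^*t(z)$ are $\ord(L^{-2})$.
The resonances $\lambda\in\mathcal N_L$ with $|s(\lambda)|\le\sqrt L/2$ are at mutual distance at least $L^{-5}$ and satisfy $1-|\lambda|=e^{-\gamma L+o(L)}$.
\end{theorem}

\begin{corollary}\label{cor:max}
The heights $\cosh^{-2}s(\lambda)$ of the peaks with $0\le\arg\lambda<2\pi/p$ converge in distribution to the Poisson process on $(0,1]$ of intensity
\[
\frac N{p\gamma}\,\frac{d\tau}{\tau\sqrt{1-\tau}} .
\]
For $0<\tau<1$, one has
\begin{equation}\label{eq:max}
\lim_{L\to\infty}\Pb\Bigl(\max_{z\in\Sc}T_L(z)\le\tau\Bigr)
=\Bigl(\frac{1-\sqrt{1-\tau}}{1+\sqrt{1-\tau}}\Bigr)^{N/(p\gamma)} .
\end{equation}
\end{corollary}

\subsection{Crossing probability}
Start a walker on a uniformly chosen right-moving arc of the cut $0$.
Let $P_L$ be the probability, given the coins, that it eventually leaves the sample to the right.
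By Parseval's identity,
\[
P_L=\frac1N\int_0^{2\pi}\operatorname{tr}\bigl(t(e^{i\theta})^*t(e^{i\theta})\bigr)\frac{d\theta}{2\pi}.
\]
The peaks make this integral exponentially larger than the typical value of its integrand.

\begin{corollary}\label{cor:cross}
As $L\to\infty$, $L^{-1}\log P_L$ converges in probability to $-\gamma$.
\end{corollary}

\section{Concrete examples}\label{sec:ex}
\subsection{Many barriers on the line}
Let $N=q=1$.
Under Condition~\ref{c1}, the other conditions hold with $p=2$ if $\Pb(|t_1|<1)>0$.
Averaging the logarithm of \eqref{eq:comp} below over a phase gives $\gamma=-\E\log|t_1|$.

For the Hadamard walk with random phases, $|t_1|^2=1/2$.
Then $T_L(z)=2^{-L+o(L)}$ at a fixed frequency, $P_L=2^{-L/2+o(L)}$, and the exponent in \eqref{eq:max} is $1/\log2$.
In the limit $L\to\infty$, about $92\%$ of the samples transmit more than one half at some frequency, and about $25\%$ transmit more than $0.99$.

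\subsection{Wider chains}
Haar distributed coins satisfy the conditions with $q=1$ and $p=2$ for every $N$.

Another example is the Chalker--Coddington model \cite{CC,ABJ} on a cylinder.
The arcs of the cut $x$ are labeled $(x,y)$ with $y\in\Z/2N\Z$, and they are right-moving for even $y$.
The coin is a direct sum of fixed $2\times2$ unitary matrices without zero entries, multiplied by random phases.
These matrices act on the pairs of rows $\{2n,2n+1\}$ at even vertices and $\{2n-1,2n\}$ at odd vertices, so that $q=2$.
Each entry of a long product of transfer matrices is a non-zero trigonometric polynomial in the phases, which gives Condition~\ref{c2}.
If $N$ is even, Condition~\ref{c3} holds with $p=4$, the coloring $(-1)^yx-y$, and the closed path $(0,0),(1,0),(1,1),(0,1)$.

\section{Scattering matrix in terms of a single arc}\label{sec:arc}
From now on, $C$ and $c$ denote positive constants independent of $L$, and $L$ is large.
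A statement holds \emph{with overwhelming probability} if it fails with probability $\ord(L^{-A})$ for every $A$, uniformly in its free parameters.

Multiplying all the coins by a number of modulus one preserves their law and rotates the frequency.
We refer to this as \emph{rotation invariance}.
We often argue for one direction of motion only, the other being its mirror image.
For adjacent segments $I,J$, with $I$ on the left, we have
\begin{equation}\label{eq:comp}
t_{I\cup J}=t_J(1-r_I'r_J)^{-1}t_I,\qquad
r_{I\cup J}=r_I+t_I'r_J(1-r_I'r_J)^{-1}t_I .
\end{equation}

\subsection{Opening an arc}
Let $a$ be an interior arc, and replace it by an incoming and an outgoing tail.
Thus $\psi(a)$ is an additional incoming datum, and $z^{-1}U\psi(a)$ is an additional outgoing datum.
The scattering matrix of this \emph{opened system} has the form
\begin{equation}\label{eq:opened}
\begin{pmatrix}t^a&r'^a&b_\rg\\r^a&t'^a&b_\lf\\\beta_\lf&\beta_\rg&f\end{pmatrix}.
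\end{equation}
The column $b=(b_\rg,b_\lf)$ consists of the amplitudes of escape from $a$ to the right and left ends, and the scalar $f$ is the amplitude of first return to $a$.

Let $W_a$ be the compression of $U$ to the interior arcs other than $a$.
Its eigenvalues lie in the open unit disc, since the sample has no resonance on $\Sc$.
The entries of \eqref{eq:opened} are rational functions of degree at most $2NL$ which vanish at infinity.
Their non-zero poles are eigenvalues of $W_a$.
The phase $\phi_a$ multiplies the last row by $e^{i\phi_a}$ and affects neither the other rows nor $W_a$.

Closing the arc again gives
\begin{equation}\label{eq:close}
t=t^a+\frac{b_\rg\beta_\lf}{1-f},\qquad t'=t'^a+\frac{b_\lf\beta_\rg}{1-f}.
\end{equation}
On $\Sc$, the matrix \eqref{eq:opened} is unitary, so that $|b|^2=|\beta|^2=1-|f|^2$ and $(t^a)^*b_\rg+(r^a)^*b_\lf+\beta_\lf^*f=0$.
The singular values of $r^a$ lie between $1-\|t^a\|^2-|b|^2$ and $1$, and hence
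\begin{equation}\label{eq:inout}
\bigl||f||\beta_\lf|-|b_\lf|\bigr|\le(\|t^a\|^2+|b|^2)|b_\lf|+\|t^a\||b_\rg| .
\end{equation}

Suppose that $a$ is right-moving and that its cut divides the sample into $I$ and $J$.
Let $e\in\C^N$ be the basis vector of $a$, and $Q=1-ee^*$.
Let $(v_+,v_-)$ be the value on this cut of the solution with $\psi(a)=1$ and no other incoming wave.
Then
\begin{equation}\label{eq:v}
\begin{gathered}
v_+=(1-Qr_I'r_J)^{-1}e,\quad v_-=r_Jv_+,\quad b_\rg=t_Jv_+,\quad b_\lf=t_I'v_-,\\
t^a=t_J(1-Qr_I'r_J)^{-1}Qt_I .
\end{gathered}
\end{equation}
In particular, $b\neq0$ and $|f|<1$ on $\Sc$.
We put
\[
s(a,z)=\log\bigl(|b_\lf(z)|/|b_\rg(z)|\bigr).
\]
The same construction applies to any segment $\Lambda$ in place of the sample; we then write $b^\Lambda$ for $b$.

\subsection{Closing the ends}
For a segment $I$, identify each outgoing arc at an end of $I$ with the incoming arc of the same index at that end.
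This gives a unitary matrix $\widehat U_I$ on the $2N|I|$ arcs with terminus in $I$, and each of its rows carries an independent phase.
An eigenvector solves $U\psi=z\psi$ on $I$ with $\psi_+=\psi_-$ on the two end cuts.
By conservation of the flux, $|\psi_+|=|\psi_-|$ on every cut.
Let $\mu_a^I$ be the spectral measure of $\widehat U_I$ at the arc $a$.

For the sample, the eigenvalues $z_j$ of $\widehat U$ are called \emph{levels}.
With an orthonormal eigenbasis $(\psi_j)$, we have $\mu_a=\sum_j|\psi_j(a)|^2\delta_{z_j}$.

\begin{lemma}\label{lem:away}
For $z\in\Sc$, one has $\|t(z)\|\,\min_j|z-z_j|\le2\sum_j|\Psi_j(0)||\Psi_j(L)|$.
\end{lemma}
\begin{proof}
Let $z$ not be a level.
Let $P$ be the restriction to the $2N$ arcs entering the sample, and $S=\left(\begin{smallmatrix}r&t'\\t&r'\end{smallmatrix}\right)$.
The Schur complement formula gives
\begin{equation}\label{eq:K}
K:=P(z+\widehat U)(z-\widehat U)^{-1}P^*=2(1-S)^{-1}-1 .
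\end{equation}
Both $K$ and its block diagonal part $K_0$ are skew-adjoint, so $\|(1+K)^{-1}-(1+K_0)^{-1}\|\le\|K-K_0\|$.
Since $1-S=2(1+K)^{-1}$, we get $\|t\|\le2\|K-K_0\|$.
It remains to expand $K$ in the eigenbasis.
\end{proof}

\subsection{Averaging over the phases}
Part (1) of the next lemma is spectral averaging (see \cite{Si}).
Part (2) is Minami's estimate, proved as in \cite{CGK}.

\begin{lemma}\label{lem:avg}
\begin{enumerate}
\item If a random function $G\ge0$ on $\Sc$ does not depend on $\phi_a$, then $\E\int G\,d\mu_a^I=\int_0^{2\pi}\E G(e^{i\theta})\frac{d\theta}{2\pi}$.
\item The expected number of pairs of eigenvalues of $\widehat U_I$ at distance at most $\eta$ is at most $C|I|^2\eta$.
\item If $A$ is a contraction on $\C^N$ and $\phi$ is uniform, then $\Pb(\|(1-e^{i\phi}A)^{-1}\|>K)\le CK^{-1/N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As in \eqref{eq:K}, for $|z|>1$ one has $\int\frac{z+w}{z-w}\,d\mu_a^I(w)=2(1-e^{i\phi_a}F(z))^{-1}-1$, where $|F|<1$ and $F$ does not depend on $\phi_a$.
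The mean over $\phi_a$ equals one, so the mean of $\mu_a^I$ over $\phi_a$ is the uniform measure.

(2) Let $n$ be the number of eigenvalues in an interval $\Delta$ of the circle, and $n_a$ the same number when $\phi_a$ is drawn again.
Interlacing gives $n-1\le n_a$, so $n(n-1)\le\sum_a\mu_a^I(\Delta)n_a$.
By (1), $\E\,n(n-1)\le C|I|^2|\Delta|^2$.
Now cover the circle by overlapping intervals of length $C\eta$.

(3) We have $\|(1-e^{i\phi}A)^{-1}\|\le2^{N-1}/|\det(1-e^{i\phi}A)|$.
This determinant has modulus at least the $N$-th power of the distance from $e^{-i\phi}$ to the spectrum of $A$.
\end{proof}
Part (3) applies to the inverses in \eqref{eq:comp} and \eqref{eq:v}, by a common shift of the phases of the right-moving arcs of the cut.

\section{Estimates at a fixed frequency}\label{sec:fixed}
\subsection{Products of transfer matrices}
We use the following results of \cite{BQ}.
Let $g_1,g_2,\dots$ be independent and identically distributed in a connected real reductive algebraic group, with a finite exponential moment and with support generating a Zariski dense semigroup.
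Then the Lyapunov vector lies in the open Weyl chamber (Theorem~10.9).
The Cartan projection of $g_n\cdots g_1$, divided by $n$, deviates from it by more than a given $\e$ with exponentially small probability (Theorem~13.17).
In a strongly irreducible and proximal representation,
\[
\Pb\bigl(|y(g_n\cdots g_1\omega)|\le e^{-u}|y||g_n\cdots g_1\omega|\bigr)\le Ce^{-cu}\qquad(1\le u\le n),
\]
uniformly in the non-zero vector $\omega$ and the non-zero linear form $y$ (Lemma~14.11).

\begin{lemma}\label{lem:BQ}
There are $\gamma_1>\dots>\gamma_N>0$ such that the following hold for all segments $I$ and $z\in\Sc$.
\begin{enumerate}
\item For each $\e>0$, one has $\Pb(\max_k|\kappa_k(I)-\gamma_k|I||>\e n)\le Ce^{-cn}$ for all $n\ge|I|$.
\item Let $Y$ be a linear combination of the minors of all orders $0,\dots,N$ of an $N\times N$ matrix, with coefficient vector $y\ne0$.
Then $\Pb(|Y(r_I')|\le e^{-u}|y|)\le Ce^{-cu}$ for $1\le u\le|I|$, and likewise for $r_I$.
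\end{enumerate}
\end{lemma}
\begin{proof}
By rotation invariance, we may take $z=1$.
Let $H\subset\mathrm U(N,N)$ be the real Zariski closure of the semigroup generated by the support of $M_q\cdots M_1$.
It is a group.
The support is invariant under left multiplication by $\operatorname{diag}(d,1)$ and right multiplication by $\operatorname{diag}(1,d)$, for diagonal unitary $d$.
Hence $H$ contains the diagonal torus, and its complexified Lie algebra is spanned by the diagonal matrices and some matrix units $E_{ij}$.
The real structure of $\mathfrak u(N,N)$ exchanges $E_{ij}$ and $\pm E_{ji}$.
Therefore this Lie algebra consists of the block diagonal matrices for some partition of the $2N$ indices.
The elements of $H$ normalize it, so they permute the corresponding coordinate subspaces.
By Condition~\ref{c2} there is only one block, and $H=\mathrm U(N,N)$.

The Cartan projection is $(\kappa_1,\dots,\kappa_N)$, so we obtain the exponents and the large deviation estimate for products of full periods.
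The action on $\bigwedge^N\C^{2N}$ is strongly irreducible by density, and proximal since $\gamma_N>0$.
The graph of $r_I'$ is $M_I(0\oplus\C^N)$.
Its Pl\"ucker coordinates are, up to signs, the minors of $r_I'$, and one of them equals one.
This gives (2) for full periods.
For $r_I$ we use $M_I^{-1}$.

Finally, $\E\|M_J\|^\alpha\le C^{|J|}$ for every segment $J$, and $\|M_J^{-1}\|=\|M_J\|$.
Markov's inequality then handles the incomplete periods at the ends of $I$, and the case of (1) in which $|I|$ is less than a small multiple of $n$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $(\psi_j)$ be an orthonormal eigenbasis of $\widehat U_I$, and let $x,y$ be cuts of $I$, end cuts included.
For each $\e>0$ and all $n\ge|x-y|$,
\begin{equation}\label{eq:loc1}
\E\sum_j|\Psi_j(x)|^2\,\mathbf 1\bigl\{|\Psi_j(y)|>e^{-\gamma|x-y|+\e n}|\Psi_j(x)|\bigr\}\le Ce^{-cn}.
\end{equation}
Consequently,
\begin{equation}\label{eq:loc2}
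\E\sum_j|\Psi_j(x)||\Psi_j(y)|\le Ce^{-c|x-y|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $x<y$ and $J=[x+1,y]$.
The solutions satisfying the closing condition at the right end of $I$ obey $\psi_-(y)=\widehat r\,\psi_+(y)$, where $\widehat r(z)$ is unitary and depends only on the coins to the right of $J$.
Thus $\psi_+(y)=(1-r_J'\widehat r)^{-1}t_J\psi_+(x)$.
At fixed $z$, the norm of this matrix exceeds $e^{-\gamma|J|+\e n}$ with probability at most $Ce^{-cn}$, by Lemmas~\ref{lem:avg}(3) and \ref{lem:BQ}(1).
The matrix does not depend on the phases of the right-moving arcs of the cut $x$, so Lemma~\ref{lem:avg}(1) gives \eqref{eq:loc1}.
Since $\sum_j|\Psi_j(x)|^2=2N$, the Cauchy--Schwarz inequality gives \eqref{eq:loc2}.
\end{proof}

\subsection{Escape amplitudes}
We first show that a wave emitted from an arc is not orthogonal to the best transmitted direction.

\begin{lemma}\label{lem:overlap}
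Let $I,J$ be adjacent segments, and open $I\cup J$ at a right-moving arc between them.
Let $\mathbf n_J$ and $\mathbf n_I$ be unit vectors at which $t_J$ and $t_I'$ attain their norms.
For $z\in\Sc$ and $1\le u\le\min(|I|,|J|)$, with probability at least $1-Ce^{-cu}$,
\[
\|(1-Qr_I'r_J)^{-1}\|\le e^u,\qquad|\mathbf n_J^*v_+|\ge e^{-u},\qquad|\mathbf n_I^*v_-|\ge e^{-u}.
\]
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{lem:avg}(3).
Write $r'=r_I'$, $r=r_J$ and $D=\det(1-Qr'r)$, so that $|D|\le2^N$.
By \eqref{eq:v},
\[
D\,\mathbf n_J^*v_+=\det(1-Qr'r+e\mathbf n_J^*)-D,\qquad
D\,\mathbf n_I^*v_-=\det(1-Qr'r+e\mathbf n_I^*r)-D .
\]
Given the coins of $J$, the first expression is a linear combination of the minors of $r'$.
We may assume $\|r^{-1}\|\le2$, by Lemma~\ref{lem:BQ}(1).
At the test matrix $r'=\zeta Q\mathbf n_Je^*r^{-1}$, the expression equals $\mathbf n_J^*e+\zeta|Q\mathbf n_J|^2$.
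This has modulus at least one for a suitable $\zeta\in\Sc$, so the coefficient vector has norm at least $c$.

Given the coins of $I$, the second expression is a linear combination of the minors of $r$.
It equals one at the test matrix $r=\mathbf n_Ie^*$.
In both cases Lemma~\ref{lem:BQ}(2) applies.
\end{proof}

Let $\ell=q\lceil\log^2L\rceil$.
Divide $[1,L]$ into consecutive \emph{blocks} $B_1,\dots,B_m$ of length $\ell$, except that $\ell\le|B_m|<2\ell$.
An arc of the cut $x$ is said to lie in $B_i$ if $x\in B_i$.
Put $\Lambda_i=B_{i-2}\cup\dots\cup B_{i+2}$.
With the Hilbert--Schmidt norm $\|\cdot\|_2$, define
\[
\xi_k=\log\frac{\|t_{B_k}\|_2}{\|t_{B_k\cup B_{k+1}}\|_2},\qquad
\xi_k'=\log\frac{\|t_{B_{k+1}}\|_2}{\|t_{B_k\cup B_{k+1}}\|_2},\qquad
\gamma_*=\frac{\E\xi_1}\ell=\frac{\E\xi_1'}\ell .
\]
Let $\bar\xi_k$ and $\bar\xi_k'$ be the points of $[\gamma\ell/2,3\gamma\ell]$ closest to $\xi_k$ and $\xi_k'$.

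The second moments of $\xi_k,\xi_k'$ are $\ord(\ell^2)$.
Lemma~\ref{lem:BQ}(1) therefore shows that $\gamma_*\to\gamma$ as $L\to\infty$.
It also shows that the truncation has no effect with overwhelming probability, and that it changes the means by $\ord(e^{-c\ell})$.
Variables whose indices differ by at least two are independent.
By Hoeffding's inequality, a sum of at most $n$ of the variables $\bar\xi_k-\gamma_*\ell$, or of the variables $\bar\xi_k'-\gamma_*\ell$, is
\begin{equation}\label{eq:Hoeff}
\ord(\ell\sqrt n\log L)\quad\text{with overwhelming probability.}
\end{equation}

The next proposition is a scattering version of the avalanche principle of \cite{GS}.

\begin{proposition}\label{prop:exp}
Let $a$ lie in $B_i$ with $3\le i\le m-2$, and let $z\in\Sc$.
With overwhelming probability,
\[
\log|b_\rg|=\log|b_\rg^{\Lambda_i}|-\sum_{k=i+2}^{m-1}\xi_k+\ord(L^{-10}),\qquad
\log|b_\lf|=\log|b_\lf^{\Lambda_i}|-\sum_{k=1}^{i-3}\xi_k'+\ord(L^{-10}),
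\]
and both $\log|b_\rg^{\Lambda_i}|$ and $\log|b_\lf^{\Lambda_i}|$ lie in $[-5\gamma\ell,0]$.
\end{proposition}
\begin{proof}
Let $a$ be right-moving.
Its cut divides $B_{i-1}\cup B_i\cup B_{i+1}$ into segments $J_0$ and $J_1$.
Call the other blocks, in order, $\dots,J_{-1}$ and $J_2,\dots,J_n$.
All the lengths lie in $[\ell,2\ell]$.
For $1\le k<n$, put
\[
G_k=(1-r_{J_k}'r_{J_{k+1}\cup\dots\cup J_n})^{-1},\qquad G_k^0=(1-r_{J_k}'r_{J_{k+1}})^{-1}.
\]
Then $b_\rg=t_{J_n}G_{n-1}t_{J_{n-1}}\cdots G_1t_{J_1}v_+$.

Fix a small $\e>0$.
The following hold with overwhelming probability.
For all $J_k$ and $J_k\cup J_{k+1}$, the deviations in Lemma~\ref{lem:BQ}(1) are at most $\e\ell$.
All $G_k$, $G_k^0$ and their analogues on the left have norm at most $e^{\e\ell}$.
Lemma~\ref{lem:overlap} holds with $u=\e\ell$ for $J_0,J_1$, whose vectors we denote by $v_\pm^0$.

By \eqref{eq:comp}, $r_{J_k\cup\dots\cup J_n}=r_{J_k}+\ord(e^{-(2\gamma-3\e)\ell})$, and similarly on the left.
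Using also $\gamma_{N-1}>\gamma_N$ if $N\ge2$, we get
\[
G_k=G_k^0+\ord(e^{-c\ell}),\quad v_\pm=v_\pm^0+\ord(e^{-c\ell}),\quad
t_{J_k}=\|t_{J_k}\|\bigl(\mathbf m_k\mathbf n_k^*+\ord(e^{-c\ell})\bigr),
\]
with unit vectors $\mathbf m_k,\mathbf n_k$, and with $c$ independent of the small $\e$.
Again by \eqref{eq:comp},
\[
|\mathbf n_{k+1}^*G_k^0\mathbf m_k|=\frac{\|t_{J_k\cup J_{k+1}}\|}{\|t_{J_k}\|\|t_{J_{k+1}}\|}+\ord(e^{-c\ell})\ge e^{-4\e\ell}.
\]
Let $w_1=v_+$ and $w_{k+1}=G_kt_{J_k}w_k$.
The inequality $|\mathbf n_k^*w_k|\ge e^{-6\e\ell}|w_k|$ holds for $k=1$.
If it holds for $k$, then
\[
w_{k+1}=\|t_{J_k}\|(\mathbf n_k^*w_k)\bigl(G_k^0\mathbf m_k+\ord(e^{-c\ell})\bigr),
\]
so it holds for $k+1$.
Multiplying these relations, we obtain
\[
|b_\rg|=|\mathbf n_1^*v_+^0|\,\|t_{J_1}\|\prod_{k=1}^{n-1}\frac{\|t_{J_k\cup J_{k+1}}\|}{\|t_{J_k}\|}\,\bigl(1+\ord(Le^{-c\ell})\bigr).
\]
The same formula with $n=2$ gives $|b_\rg^{\Lambda_i}|$.
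The operator and Hilbert--Schmidt norms of these matrices agree up to factors $1+\ord(e^{-c\ell})$.
This proves the claims on $b_\rg$.
Those on $b_\lf$ follow in the same way, starting from $v_-$.
\end{proof}

\subsection{Regular frequencies}
Put $\rho=\sqrt L\log^3L$.
An arc of the cut $x$ is \emph{central} if $|x-L/2|\le\rho$.
We call $z\in\Sc$ \emph{regular} for an interior arc $a$ if the following hold.
\begin{itemize}
\item[(R1)] Within distance $L^{-5}$ of $z$, there is no eigenvalue of $W_a$, and no zero of an entry of \eqref{eq:opened} that is not identically zero.
\item[(R2)] $\|t^a(z)\|+\|t'^a(z)\|\le L^{-10}$.
\item[(R3)] If $a$ is central, then $\bigl|\log|b(z)|^2+\gamma_*L\bigr|\le3\gamma\rho$. Otherwise, $|s(a,z)|\ge\sqrt L$.
\end{itemize}
These conditions do not depend on $\phi_a$.

\begin{lemma}\label{lem:reg}
A given $z\in\Sc$ is regular for a given interior arc with probability $1-\ord(L^{-4})$.
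\end{lemma}
\begin{proof}
Condition (R1) concerns $\ord(L)$ points, so rotation invariance gives the bound.
By \eqref{eq:close}, $t^a$ is the mean of $t$ over $\phi_a$.
Hence $\E\|t^a\|\le\E\|t\|\le Ce^{-cL}$, and likewise for $t'^a$.
This handles (R2).

If $a$ lies in $B_i$ with $3\le i\le m-2$, then Proposition~\ref{prop:exp} and \eqref{eq:Hoeff} give, with overwhelming probability,
\[
\log|b_\lf|=-\gamma_*x+\ord(\sqrt L\log^2L),\qquad\log|b_\rg|=-\gamma_*(L-x)+\ord(\sqrt L\log^2L).
\]
This implies (R3).
Otherwise, $a$ is within $3\ell$ of an end, say the left one.
With overwhelming probability, $|b_\rg|\le e^{-cL}$ and $r_{[x+1,L]}$ is almost unitary.
Then $|v_-|\ge1/2$ for either direction of $a$.
Thus $|b_\lf|\ge\|M_{[1,x]}\|^{-1}/2\ge e^{-C\ell}$ with overwhelming probability, and (R3) holds.
\end{proof}

\section{Proof of the resonance expansion}\label{sec:BW}
We prove Theorem~\ref{thm:BW}.
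Let $\mathcal E_0$ be the event on which the following hold.
\begin{itemize}
\item[(E1)] $\sum_a\mu_a(\{z\text{ not regular for }a\})\le L^{-2}$, the sum being over interior arcs.
\item[(E2)] $|z_j-z_{j'}|\ge L^{-4}$ for $j\ne j'$.
\item[(E3)] $\|M_1\|,\|M_L\|\le L^{1/4}$. These norms do not depend on $z\in\Sc$.
\item[(E4)] $\sum_j|\Psi_j(x)||\Psi_j(y)|\le L^{-30}$ whenever $|x-y|\ge\ell$.
\end{itemize}
Lemmas~\ref{lem:avg}, \ref{lem:loc} and \ref{lem:reg}, with Condition~\ref{c1}, give $\Pb(\mathcal E_0)\ge1-CL^{-c}$.
We work on $\mathcal E_0$.

\subsection{Reduction to small discs}
Call $(j,a)$ \emph{admissible} if $a$ is interior, $z_j$ is regular for $a$, and $|\psi_j(a)|\ge L^{-2}$.
The other pairs with $a$ interior have total weight $\sum|\psi_j(a)|^2=\ord(L^{-2})$.
By (E3), each $\psi_j$ has weight at least $cL^{-1/2}$ on the interior arcs.
Hence every level belongs to an admissible pair.

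The discs $\mathcal D_j=\{|z-z_j|\le L^{-15}\}$ are disjoint.
On the part of $\Sc$ outside them, $\|t\|\le2L^{-15}$ by Lemma~\ref{lem:away} and (E4).
If $\varphi$ is the restriction of a resonant state to the interior arcs, then $\|(\widehat U-\lambda)\varphi\|^2=(1-|\lambda|^2)\|\varphi\|^2$.
So each narrow resonance lies within $2e^{-\sqrt L/2}$ of some $z_j$, and its term in \eqref{eq:BW} is $\ord(e^{-\sqrt L})$ outside $\mathcal D_j$.
It is therefore enough to study each disc separately.

Let $(j,a)$ be admissible, and open the arc $a$.
By (R1), each non-zero entry $h$ of \eqref{eq:opened} satisfies $|h'/h|\le CL^6$ and $|h''/h|\le CL^{12}$ on $\mathcal D_j$.
In particular,
\begin{equation}\label{eq:stable}
h(z)=h(z_j)(1+\ord(L^{-9}))\qquad(z\in\mathcal D_j).
\end{equation}
Since $W_a$ has no eigenvalue in $\mathcal D_j$, the resonances in $\mathcal D_j$ are the solutions of $f(\lambda)=1$.
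Each has a unique resonant state up to a factor, with outgoing data $b(\lambda)$.
Thus the narrow ones belong to $\mathcal N_L$, and
\begin{equation}\label{eq:smatch}
s(\lambda)=s(a,z_j)+\ord(L^{-9}).
\end{equation}

\subsection{Non-central arcs}
If $a$ is not central, then $|s(\lambda)|\ge\sqrt L-1$ for all narrow resonances in $\mathcal D_j$.
On $\Sc$ we have $\|t\|=\|t'\|$, $|\beta|=|b|$ and $|1-f|\ge|b|^2/2$.
So \eqref{eq:close} gives
\[
\|t\|\le CL^{-10}+2\min(|b_\lf|,|b_\rg|)/|b|=\ord(L^{-10})\quad\text{on }\mathcal D_j\cap\Sc .
\]
Both sides of \eqref{eq:BW} are negligible there.

\subsection{Central arcs}
If $a$ is central, then $|b|\le e^{-cL}$ on $\mathcal D_j$.
The eigenvector $\psi_j$ solves the opened problem with incoming data of norm at most one at the ends.
Hence $|1-f(z_j)|\le|\beta(z_j)|/|\psi_j(a)|\le e^{-cL}$.

By the Schwarz lemma, $|f(z)|\le|z|^{-1}$ for $|z|\ge1$.
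The difference quotient between $z_j$ and $(1+L^{-15})z_j$, together with $|f''|\le CL^{12}$, gives $1/2\le|f'(z_j)|\le CL^6$.
Therefore $f'=f'(z_j)(1+\ord(L^{-3}))$ on $\mathcal D_j$.
It follows that $\mathcal D_j$ contains exactly one resonance $\lambda$, that $|\lambda-z_j|\le e^{-cL}$, and that
\begin{equation}\label{eq:linear}
1-f(z)=-f'(z_j)(z-\lambda)(1+\ord(L^{-3}))\qquad(z\in\mathcal D_j).
\end{equation}

On $\mathcal D_j\cap\Sc$ we have $1-|f|=\frac12|b(z_j)|^2(1+\ord(L^{-9}))$.
The image of this interval under $f$ is thus a short curve exponentially close to $\Sc$.
By \eqref{eq:linear}, its endpoints lie in almost opposite directions from $1$, at distance at least $cL^{-15}$.
So the curve meets the positive real axis, where $|1-f|=1-|f|$.
Minimizing the modulus of \eqref{eq:linear} over $\mathcal D_j\cap\Sc$, we obtain
\[
|f'(z_j)|(1-|\lambda|)=\tfrac12|b(z_j)|^2(1+\ord(L^{-3})).
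\]
By (R3), $1-|\lambda|=e^{-\gamma L+o(L)}$.
By \eqref{eq:inout}, $|\beta_\lf|=|b_\lf|+\ord(L^{-10})|b|$.
Now \eqref{eq:close} shows that, on $\mathcal D_j\cap\Sc$, the matrix $t(z)$ is within $\ord(L^{-10})$ of a matrix of rank at most one and of norm
\[
\frac{2|b_\lf||b_\rg|}{|b|^2}\,\frac{1-|\lambda|}{|z-\lambda|}+\ord(L^{-3})
=\frac1{\cosh s(\lambda)}\,\frac{1-|\lambda|}{|z-\lambda|}+\ord(L^{-3}).
\]
A narrow resonance with $|s(\lambda)|\le\sqrt L/2$ can arise only in this case, and (E2) gives the separation of such resonances.
This ends the proof of Theorem~\ref{thm:BW}.\qed

\section{Proof of the Poisson limit}\label{sec:Poisson}
Fix $g\in C_c^\infty((0,2\pi/p)\times\R)$ with $0\le g\le1$.
We write $g(z,s)$ for $g(\arg z,s)$, extended by zero.
On $\mathcal E_0$, put $g_j=g(\lambda,s(\lambda))$ if $\mathcal D_j$ contains a narrow resonance $\lambda$ with $|s(\lambda)|\le\sqrt L/2$, and $g_j=0$ otherwise.
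We shall compute the expectations of
\[
F_n=\sum_{j_1,\dots,j_n\text{ distinct}}g_{j_1}\cdots g_{j_n}
\]
on an event of probability close to one.
Constants may now depend on $g$ and $n$.

\subsection{Local approximation}
A block is \emph{central} if a central arc lies in it.
For a central arc $a$ in $B_i$, put
\[
\bar s_i(z)=\sum_{k=i+2}^{m-1}\bar\xi_k(z)-\sum_{k=1}^{i-3}\bar\xi_k'(z),\qquad
\tilde s(a,z)=h(a,z)+\bar s_i(z),
\]
where $h(a,z)$ is $\log(|b_\lf^{\Lambda_i}|/|b_\rg^{\Lambda_i}|)$ truncated to $[-5\gamma\ell,5\gamma\ell]$.
Two central arcs are \emph{near} if their block indices differ by at most $4$, and \emph{far} otherwise.
The boxes $\Lambda_i$ of far arcs are disjoint.
For near arcs we use the larger box $\Lambda_i^*=B_{i-6}\cup\dots\cup B_{i+6}$.

\begin{lemma}\label{lem:couple}
The following holds on an event $\mathcal E_1\subset\mathcal E_0$ of probability $1-\ord(L^{-c})$.
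Let $a$ be a central arc in $B_i$, and let $\Lambda$ be $\Lambda_i$ or $\Lambda_{i'}^*$ with $|i-i'|\le4$.
There is a coupling $(z_j,z)$ of $\mu_a$ and $\mu_a^\Lambda$ such that
\[
|z_j-z|\le L^{-15},\qquad|g_j-g(z,\tilde s(a,z))|\le CL^{-9}
\]
outside a set of mass at most $\delta_a$, and $\sum_a\delta_a\le CL^{-2}$.
\end{lemma}
\begin{proof}
Let $\mathbf e_a$ be the basis vector of $a$.
Let $\vartheta$ be the supremum over $k\ge0$ of the norm of $\widehat U_\Lambda^k\mathbf e_a$ on the arcs entering $\Lambda$.
By \eqref{eq:loc2}, $\E\vartheta\le Ce^{-c\ell}$.
A telescoping sum gives $\|(\widehat U^k-\widehat U_\Lambda^k)\mathbf e_a\|\le2k\vartheta$.
So the $k$-th Fourier coefficients of $\mu_a$ and $\mu_a^\Lambda$ differ by at most $2|k|\vartheta$.
Approximating Lipschitz functions by Fej\'er means, we see that the Wasserstein distance of these measures is at most $C\vartheta^{1/3}$.
With overwhelming probability, there is thus a coupling with $|z_j-z|\le L^{-15}$ outside mass $L^{-10}$.

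Neither $s(a,\cdot)$ nor $\tilde s(a,\cdot)$ depends on $\phi_a$.
By Proposition~\ref{prop:exp} and Lemma~\ref{lem:avg}(1), with overwhelming probability they differ by $\ord(L^{-10})$ outside $\mu_a^\Lambda$-mass $L^{-10}$.
Discard also the pairs $(j,a)$ that are not admissible, and apply \eqref{eq:stable} and \eqref{eq:smatch}.
\end{proof}

For a central arc $a$ in $B_i$, define
\[
\pi_a=\int g(z,\tilde s(a,z))\,d\mu_a^{\Lambda_i}(z),\qquad
Z_n=\sum_{a_1,\dots,a_n\text{ pairwise far}}\pi_{a_1}\cdots\pi_{a_n}.
\]
Thus $Z_n$ is a sum of integrals over $\mathbf z=(z^1,\dots,z^n)\in(\Sc)^n$, where the superscripts are labels.

\begin{lemma}\label{lem:rough}
The contribution to $\E Z_n$ of a deterministic measurable set $\mathcal B\subset(\Sc)^n$ is at most $C\ell^n|\mathcal B|$.
Moreover, $\E Z_1^n\le C\ell^n$.
\end{lemma}
\begin{proof}
Let $a_l$ lie in $B_{i_l}$.
Drawing again the coins of the boxes $\Lambda_{i_1},\dots,\Lambda_{i_n}$ changes each $\bar s_i$ by at most $C\ell$.
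Hence, given the coins of these boxes, the expectation of $\prod_lg(z^l,\tilde s(a_l,z^l))$ is at most
\[
\Pb\bigl(|\bar s_{i_l}(z^l)|\le C\ell\text{ for all }l\bigr).
\]
The spectral measures of the boxes are independent, and each has uniform mean.
By the truncation, $\bar s_{i+1}\le\bar s_i-\gamma\ell$.
So, for each constant $K$, all coins and every $z$,
\begin{equation}\label{eq:count}
\#\{i:|\bar s_i(z)|\le K\ell\}\le1+2K/\gamma .
\end{equation}
Since $2N\ell$ arcs lie in a block, the first claim follows.
Each $n$-tuple of central arcs contains a maximal subtuple of pairwise far arcs, and $\pi_a\le1$.
Thus $Z_1^n\le C\sum_{k=1}^n\ell^{n-k}Z_k$, which gives the second claim.
\end{proof}

\subsection{Smoothing by the outer parts}
Let $i_-+7$ and $i_+-7$ be the smallest and largest indices of central blocks, and put
\[
X(z)=\sum_{k=i_+}^{m-1}(\xi_k(z)-\gamma_*\ell)-\sum_{k=1}^{i_--1}(\xi_k'(z)-\gamma_*\ell).
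\]
This is independent of the coins in all the boxes $\Lambda_i^*$ of central blocks.

A \emph{junction} is an even integer $k$ with $i_+<k\le m-2$.
There are at least $L/(5\ell)$ junctions.
The closed path of Condition~\ref{c3} contains a right-moving arc of the cut $0$.
The \emph{junction arc} is its translate to the cut between $B_k$ and $B_{k+1}$.
Let $\mathcal F$ be generated by all random data except the phases of the junction arcs.
Among the variables $\xi_{k'},\xi'_{k'}$ occurring in $X$, the phase at the junction $k$ affects only $\xi_k$, because it multiplies $t_{B_k}$ and $t_{B_{k-1}\cup B_k}$ on the left by a unitary matrix.
Given $\mathcal F$, the function $X$ is therefore a sum of independent terms.

\begin{proposition}\label{prop:smooth}
There is $c_1\in(0,1]$ with the following property.
Fix $n\ge1$ and $0<\e\le1/50$, and put $\eta=L^{-\e}$ and $\sigma=(\eta^5L)^{1/2}$.
\begin{enumerate}
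\item There is a deterministic set $\mathcal B\subset(\Sc)^n$ of measure $\ord(\eta^{c_1})$ such that, for each $\mathbf z\notin\mathcal B$, with overwhelming probability
\[
\Bigl|\E\Bigl[\exp\Bigl(i\sum_lu_lX(z^l)\Bigr)\Bigm|\mathcal F\Bigr]\Bigr|\le\exp\bigl(-\sigma^2\min(|u|^2,1)\bigr)\quad\text{for all }u\in\R^n .
\]
\item If $z,w\in\Sc$ and $|(z/w)^p-1|\ge\eta^{c_1/4}$, the same bound holds with overwhelming probability for $\exp(iu(X(z)-X(w)))$ and all $u\in\R$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: one junction.}
Let $I=B_k$ and $J=B_{k+1}$.
Open $I\cup J$ at the junction arc, and let $t^a,b,\beta,f$ refer to this system with the phase set to zero.
For the phase $\phi$, formula \eqref{eq:close} gives, with $\zeta=e^{-i\phi}$,
\[
t_{I\cup J}=\frac{(\zeta-f)t^a+b_\rg\beta_\lf}{\zeta-f}.
\]
The squared Hilbert--Schmidt norm of the numerator is a non-negative trigonometric polynomial of degree at most one.
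So it equals $K^2|\zeta-\omega|^2$ for some $K>0$ and $|\omega|\le1$.
Up to an $\mathcal F$-measurable term, $-\xi_k(z)$ is therefore
\begin{equation}\label{eq:Y}
Y(\zeta,z)=\log|\zeta-\omega(z)|-\log|\zeta-f(z)| .
\end{equation}

We claim that, for fixed $z$, with probability $1-\ord(\eta^{c_1})$,
\begin{equation}\label{eq:nd1}
1-|f(z)|\le\eta^3,\qquad|f(z)-\omega(z)|\ge\eta .
\end{equation}
Apply Lemma~\ref{lem:overlap} with $e^{-u}=\eta^{1/4}$, and recall that $\|t_I\|,\|t_J\|\le e^{-c\ell}$ with overwhelming probability.
Then \eqref{eq:v} gives $1-|f|\le e^{-c\ell}$ and
\[
|b_\lf|\ge\eta^{1/4}\|t_I\|,\qquad|b_\rg|\ge\eta^{1/4}\|t_J\|,\qquad\|t^a\|\le\eta^{-1/4}\|t_I\|\|t_J\| .
\]
By \eqref{eq:inout}, $|\beta_\lf|\ge|b_\lf|/2$.
With $A=|b_\rg||\beta_\lf|$, it follows that $\|t^a\|_2\le C\eta^{-3/4}A$.
Maximizing the norm of the numerator over $\zeta$ gives $K\le C\eta^{-3/4}A$.
Evaluating it at $\zeta=f/|f|$ gives $K|\zeta-\omega|\ge A/2$.
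Thus $|f/|f|-\omega|\ge c\eta^{3/4}$, which proves \eqref{eq:nd1}.

\emph{Step 2: generic frequencies.}
Call the junction \emph{good} for $\mathbf z$ if \eqref{eq:nd1} holds at each $z^l$ and
\begin{equation}\label{eq:nd2}
|f(z^l)-f(z^{l'})|\ge\eta,\qquad|f(z^l)-\omega(z^{l'})|\ge\eta\qquad(l\ne l').
\end{equation}
The function $f$ is analytic and bounded by one outside the unit disc, and vanishes at infinity.
So, for $\zeta\in\Sc$, the Poisson kernel
\[
\frac{1-(1-\eta)^2|f(z)|^2}{|\zeta-(1-\eta)f(z)|^2}
\]
has mean one over $z\in\Sc$.
Hence $\{z\in\Sc:|f(z)-\zeta|\le3\eta\}$ has measure $\ord(\eta)$.
For any coins, the set of $\mathbf z$ where \eqref{eq:nd1} holds but \eqref{eq:nd2} fails therefore has measure $\ord(\eta)$.
By Fubini's theorem, the junction is good with probability at least $1/2$ for all $\mathbf z$ outside a set $\mathcal B$ of measure $\ord(\eta^{c_1})$.

At a good junction, given $u\in\R^n$, choose $l$ with $|u_l|$ maximal.
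Put $\delta=\eta^2$, and consider
\begin{equation}\label{eq:window}
\zeta=e^{i\tau}f(z^l)/|f(z^l)|,\qquad\delta\le\tau\le2\delta .
\end{equation}
On this interval the $\tau$-derivative of $\log|\zeta-f(z^l)|$ is $(1+o(1))/\tau$.
The derivatives of the other logarithms in \eqref{eq:Y}, for all the frequencies, are $\ord(1/\eta)$.
So $\sum_{l'}u_{l'}Y(\zeta,z^{l'})$ has derivative $-(1+o(1))u_l/\tau$.
Its law thus dominates $c\delta$ times the uniform law on an interval of length at least $c|u|$.
We conclude that
\begin{equation}\label{eq:one}
\Bigl|\E\Bigl[\exp\Bigl(i\sum_{l'}u_{l'}\xi_k(z^{l'})\Bigr)\Bigm|\mathcal F\Bigr]\Bigr|\le1-c\eta^3\min(|u|^2,1).
\end{equation}
The junctions are good independently, each with probability at least $\eta$.
With overwhelming probability, at least $\eta L/(10\ell)$ of them are good.
Multiplying the bounds \eqref{eq:one} proves (1).

\emph{Step 3: two prescribed frequencies.}
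We have $f(z)=\sum_kf_kz^{-k}$, where $f_k$ is the sum of the amplitudes of the paths that first return to the junction arc after $k$ steps (cf.~\cite{GVWW}).
A closed path of $p$ arcs has one arc of each color, so it is determined by its set of arcs.
The terms of $f_p$ are therefore orthogonal as functions of the phases, and $\E|f_p|^2\ge c$ by Condition~\ref{c3}.
Rotation invariance and Parseval's identity give
\[
\E|f(z)-f(w)|^2=\sum_k\E|f_k|^2\,|(z/w)^k-1|^2\ge c\eta^{c_1/2}.
\]
Hence $|f(z)-f(w)|\ge\eta$ with probability at least $c\eta^{c_1/2}$.
With probability at least $\eta$, this inequality holds together with \eqref{eq:nd1} at $z$.

At such a junction, consider $Y(\zeta,z)-Y(\zeta,w)$ on the interval \eqref{eq:window} with $z^l=z$.
If $|\omega(w)-f(z)|\ge\eta^2$, take $\delta=\eta^{5/2}$; the derivative is $-(1+o(1))/\tau$.
Otherwise take $\delta=\eta^{3/2}$; the derivative is $-(2+o(1))/\tau$.
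In both cases \eqref{eq:one} holds for the coefficients $(u,-u)$, and (2) follows as before.
\end{proof}

\subsection{Computation of the moments}
\begin{proposition}\label{prop:mom}
For each $n\ge1$, one has $\E Z_n\to(\int g\,d\nu)^n$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:smooth}(1) with $\e=1/(50(n+1))$.
Then
\begin{equation}\label{eq:scales}
\rho^nL^{0.3}\sigma^{-n-1}\to0,\qquad\ell\rho^{n-1}\sigma^{-n}\to0 .
\end{equation}
By Lemma~\ref{lem:rough}, the set $\mathcal B$ contributes $o(1)$.
All the estimates below are uniform in $\mathbf z\notin\mathcal B$.
For $\mathbf y\in\R^n$, put
\[
H^{\mathcal F}(\mathbf y)=\E\Bigl[\prod_lg(z^l,y_l+X(z^l))\Bigm|\mathcal F\Bigr],\qquad H=\E H^{\mathcal F}.
\]
Since $g$ is smooth, Fourier inversion gives, with overwhelming probability,
\[
\|H^{\mathcal F}\|_\infty\le C\sigma^{-n},\qquad\|\nabla H^{\mathcal F}\|_\infty\le C\sigma^{-n-1}.
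\]
Both norms are always bounded by $C$, so $H$ satisfies the same estimates.

Let $a_1,\dots,a_n$ be pairwise far, with cuts $x_l$, and put $y_l=\gamma_*(L-2x_l)$.
Condition on the coins of their boxes.
With overwhelming probability, no variable occurring in $X(z^l)$ is changed by the truncation, and then
\begin{equation}\label{eq:split}
\tilde s(a_l,z^l)=X(z^l)+y_l+R_l .
\end{equation}
Here $R_l$ consists of $h(a_l,z^l)$, a deterministic term $\ord(\ell)$, and the $\ord(\rho/\ell)$ terms $\bar\xi_k-\gamma_*\ell$ and $-(\bar\xi_k'-\gamma_*\ell)$ with $i_-\le k<i_+$ that occur in $\tilde s$.
It is $\mathcal F$-measurable.
The terms involving the boxes contribute $\ord(\ell)$.
By \eqref{eq:Hoeff}, $|R_l|\le L^{0.3}$ with overwhelming probability, uniformly in the coins of the boxes.
Therefore
\[
\E\Bigl[\prod_lg(z^l,\tilde s(a_l,z^l))\Bigm|\text{boxes}\Bigr]=H(\mathbf y)+\ord(L^{0.3}\sigma^{-n-1}).
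\]
The spectral measures of the boxes are independent with uniform mean.
Summing over the arcs and using \eqref{eq:scales}, we obtain
\[
\E Z_n=\int_{\mathbf z\notin\mathcal B}\ \sum_{a_1,\dots,a_n\text{ central}}H(\mathbf y)\,\frac{d\theta_1\cdots d\theta_n}{(2\pi)^n}+o(1),\qquad z^l=e^{i\theta_l}.
\]
Here we have added the $\ord(\ell\rho^{n-1})$ tuples that contain a near pair.

Each cut has $2N$ arcs, and $\mathbf y$ runs through a grid of mesh $2\gamma_*$ in $[-2\gamma_*\rho,2\gamma_*\rho]^n$.
By the gradient bound, the sum equals $(N/\gamma_*)^n$ times the integral of $H$ over this cube, up to $o(1)$.
The integral of $H$ outside the cube is $o(1)$, since $X(z^l)=\ord(\sqrt L\log^2L)$ with overwhelming probability.
Finally, $\int_{\R^n}H=\prod_l\int_\R g(z^l,s)\,ds$ and $\gamma_*\to\gamma$.
\end{proof}

We must also exclude two balanced resonances with nearby centers.
Put
\[
V=\sum_{a,a'\text{ near}}\iint_{z\ne w}g(z,\tilde s(a,z))\,g(w,\tilde s(a',w))\,d\mu_a^{\Lambda_i^*}(z)\,d\mu_{a'}^{\Lambda_i^*}(w),
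\]
where $B_i$ is the block of $a$.

\begin{lemma}\label{lem:pairs}
One has $\E V\le CL^{-c}$.
\end{lemma}
\begin{proof}
Let $\Delta$ be a compact subinterval of $(0,2\pi/p)$ such that $g$ is supported in $\Delta\times\R$.
Let $\mathsf m$ be the expected counting measure of the pairs of different eigenvalues of $\widehat U_{\Lambda_i^*}$ with arguments in $\Delta$, counted with multiplicity.
It does not depend on the central block $B_i$, and its total mass is $\ord(\ell^2)$.
Conditioning on the box as in Lemma~\ref{lem:rough}, we get
\[
\E V\le\int\sum_{B_i\text{ central}}\Pb\bigl(|\bar s_i(z)|\le C\ell,\ |\bar s_i(w)|\le C\ell\bigr)\,\mathsf m(dz\,dw).
\]
By \eqref{eq:count}, the sum is at most $C$ times the probability that both inequalities hold for some central block.

Take $\e=1/50$ in Proposition~\ref{prop:smooth}, so that $\sigma=L^{0.45}$.
For arguments in $\Delta$ one has $|(z/w)^p-1|\ge c|z-w|$.
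So the pairs with $|(z/w)^p-1|<\eta^{c_1/4}$ have $\mathsf m$-measure $\ord(\ell^2\eta^{c_1/4})$, by Lemma~\ref{lem:avg}(2).
For the other pairs, as in \eqref{eq:split}, we have with overwhelming probability
\[
\bar s_i(z)-\bar s_i(w)=X(z)-X(w)+\ord(L^{0.3})\quad\text{for all central }B_i .
\]
Esseen's concentration inequality states that $\Pb(|W|\le h)\le Ch\int_{|u|\le1/h}|\E e^{iuW}|\,du$.
With Proposition~\ref{prop:smooth}(2), it gives
\[
\Pb\bigl(|X(z)-X(w)|\le CL^{0.3}\bigr)\le CL^{0.3}/\sigma=CL^{-0.15}.
\]
Thus $\E V\le C\ell^2(\eta^{c_1/4}+L^{-0.15})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Poisson}}
By Lemmas~\ref{lem:couple} and \ref{lem:pairs}, there is an event $\mathcal E\subset\mathcal E_1$ of probability $1-\ord(L^{-c})$ on which $V\le L^{-c}$.
We claim that, on $\mathcal E$,
\begin{equation}\label{eq:FZ}
|F_n-Z_n|\le CL^{-c}(1+Z_1)^n .
\end{equation}

If $g_j\ne0$, every arc admissible for $j$ is central.
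So these eigenvectors have total weight $\ord(L^{-2})$ on the non-central interior arcs.
By (E3), their total weight on the end arcs is $\ord(L^{-3/2})$.
Lemma~\ref{lem:couple} gives
\begin{equation}\label{eq:pi}
\sum_{a\text{ central}}\Bigl|\pi_a-\sum_jg_j|\psi_j(a)|^2\Bigr|\le CL^{-2}.
\end{equation}
In particular, $F_1\le Z_1+1$.
Under the product of two couplings from that lemma, different levels correspond to different points outside the exceptional sets, by (E2).
Hence
\[
\sum_{j\ne j'}\ \sum_{a,a'\text{ near}}g_jg_{j'}|\psi_j(a)|^2|\psi_{j'}(a')|^2\le V+C\ell L^{-2}\le CL^{-c}.
\]
By (E4), we also have $\sum_j\sum_{a,a'\text{ far}}|\psi_j(a)|^2|\psi_j(a')|^2\le L^{-1}$.
Now write
\[
F_n=\sum_{j_1,\dots,j_n\text{ distinct}}\ \sum_{a_1,\dots,a_n}\ \prod_lg_{j_l}|\psi_{j_l}(a_l)|^2 .
\]
Restrict the arcs to central ones, and then to pairwise far ones.
Next drop the requirement that the $j_l$ be distinct, and finally use \eqref{eq:pi}.
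By the above bounds, each of these four steps costs at most the right-hand side of \eqref{eq:FZ}.
This proves the claim.

By Lemma~\ref{lem:rough}, the right-hand side of \eqref{eq:FZ} has expectation $o(1)$, and
\[
\E[\mathbf 1_{\mathcal E^c}Z_n]\le\Pb(\mathcal E^c)^{1/2}(\E Z_1^{2n})^{1/2}=o(1).
\]
Proposition~\ref{prop:mom} thus gives $\E[\mathbf 1_{\mathcal E}F_n]\to(\int g\,d\nu)^n$ for every $n$.
By the Bonferroni inequalities, $\prod_j(1-g_j)$ lies between consecutive partial sums of $\sum_{n\ge0}(-1)^nF_n/n!$, where $F_0=1$.
Therefore
\[
\E\prod_{(\theta,s)\in\Pi_L}(1-g(\theta,s))\longrightarrow\exp\Bigl(-\int g\,d\nu\Bigr).
\]
Since $g$ is arbitrary, $\Pi_L$ converges to the Poisson process on $(0,2\pi/p)\times\R$.
By rotation invariance, the probability of a point with $|\theta|\le\delta$ and bounded $s$ is $\ord(\delta)$ in the limit.
So the convergence holds on $(\R/\frac{2\pi}p\Z)\times\R$.\qed

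\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:max}]
By Theorem~\ref{thm:Poisson}, the imbalances converge to the Poisson process of intensity $\frac N{p\gamma}\,ds$ on $\R$.
The set $\{s:\cosh^{-2}s>\tau\}$ is an interval of length
\[
\log\frac{1+\sqrt{1-\tau}}{1-\sqrt{1-\tau}}=\int_\tau^1\frac{d\tau'}{\tau'\sqrt{1-\tau'}} .
\]
This gives the first claim.
By Theorem~\ref{thm:BW}, with probability tending to one, $\max_zT_L(z)$ differs from the largest height by $\ord(L^{-2})$.
Formula \eqref{eq:max} is then the probability that the limit process has no point in this interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
By Theorem~\ref{thm:Poisson}, there is $\lambda\in\mathcal N_L$ with $|s(\lambda)|\le R$ with probability tending to $1-e^{-2RN/(p\gamma)}$.
By Theorem~\ref{thm:BW}, its peak contributes at least $c_R(1-|\lambda|)=e^{-\gamma L+o(L)}$ to $P_L$.
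Letting $R\to\infty$ gives the lower bound.

For the upper bound, fix $\e>0$.
Each $\psi_j$ has a cut $x$ with $|\Psi_j(x)|^2\ge1/(L+1)$.
Apply \eqref{eq:loc1} with $n=L$ and $y\in\{0,L\}$, and sum over $x$.
With probability tending to one, it follows that $|\Psi_j(0)||\Psi_j(L)|\le2e^{-\gamma L+2\e L}$ for all $j$.
Put $\Theta=\sum_j|\Psi_j(0)||\Psi_j(L)|$.
By Lemma~\ref{lem:away},
\[
P_L\le\sum_j\int_0^{2\pi}\min\Bigl(1,\frac{4\Theta^2}{|e^{i\theta}-z_j|^2}\Bigr)\frac{d\theta}{2\pi}\le CL\Theta\le CL^2e^{-\gamma L+2\e L}.
\]
Since $\e$ is arbitrary, this ends the proof.
\end{proof}

\end{document}
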